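\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\w}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
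\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE\bf On compact K\"ahler manifolds with Hermitian metrics\\[2mm] of positive holomorphic sectional curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract.} Zhang and Zhang proved that a compact manifold carrying a K\"ahler metric of quasi-positive holomorphic sectional curvature is projective and rationally connected. We settle, in the negative, the remaining Hermitian case of this conjecture of Yang and Matsumura. Both conclusions fail even for strictly positive curvature: for every K3 surface $S$, some product $S\times\CP^N$ admits a Hermitian metric of positive Chern holomorphic sectional curvature. More generally, we characterize the projective surfaces that are holomorphic images of compact Hermitian manifolds with this curvature property. For quasi-positive curvature we give explicit counterexamples in every dimension $n\geq2$.

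\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 53C55, 32Q10, 14M22, 14J28

\noindent{\bf Keywords and phrases.} Hermitian metric, holomorphic sectional curvature, rational connectedness, K3 surface

\section{Introduction}

Rational connectedness, the existence of a rational curve through any two points of a projective manifold, follows from several kinds of positive curvature. Let $g$ be a Hermitian metric on a complex manifold $M$ and let $R$ be its Chern curvature tensor. The holomorphic sectional curvature in the direction $V\in T^{1,0}M\setminus0$ is
$$H(V)=\frac{R(V,\overline V,V,\overline V)}{|V|_g^4}.$$
We call $H$ quasi-positive if $H\geq0$ everywhere and $H>0$ in all directions at some point. A vector $V$ is truly flat if $R(V,\overline{\,\cdot\,},\cdot,\overline{\,\cdot\,})=0$.

Yau \cite[Problem 47]{yau} conjectured that a compact manifold with a K\"ahler metric satisfying $H>0$ is projective and rationally connected. This was proved by Heier and Wong \cite{hw} for projective manifolds and by Yang \cite{y18} in general. Yang and Matsumura then proposed the following extension; we use the formulation of \cite{zz}.

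\begin{conjecture}[{\cite[Conjecture 1.9]{y20}, \cite[Problem 3.3]{mopen}}]\label{conj}
Suppose that a compact K\"ahler manifold $M$ carries a Hermitian metric with $H\geq0$, and that at some point the only truly flat vector is zero (as happens when $H$ is quasi-positive). Then $M$ is projective and rationally connected.
\end{conjecture}

When the metric itself is K\"ahler, the conjecture is a theorem of Matsumura \cite{m22} for projective $M$, and of Zhang and Zhang \cite{zz} in general. Matsumura \cite{m25} subsequently completed the structure theory of compact K\"ahler metrics with $H\geq0$.

Less was known for Hermitian metrics. Yang showed that quasi-positivity forces the Kodaira dimension to be $-\infty$ \cite{y16}, and that the conjecture holds for surfaces with $H>0$ \cite[Corollary 1.10]{y18}. Zhang and Zhang \cite{zz} proved it under the stronger hypothesis of positive real bisectional curvature. Lin and Ren \cite{lr} proved a version for Chern K\"ahler-like metrics. For the opposite sign, the K\"ahler condition on the metric has recently been removed: on a compact K\"ahler manifold, a Hermitian metric with $H\leq 0$ makes the canonical bundle nef (Tang \cite{tang}), and one with quasi-negative $H$ makes it ample (Wan \cite{wan}).

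Our first main result shows that for positive curvature this condition cannot be removed.

\begin{theorem}\label{k3}
For every K3 surface $S$, projective or not, there is an integer $N$ such that $S\times\CP^N$ admits a Hermitian metric with positive holomorphic sectional curvature.
\end{theorem}

The manifold $S\times\CP^N$ is K\"ahler and has a nonzero holomorphic $2$-form. It is never rationally connected, and it is projective only when $S$ is. So both conclusions of Conjecture \ref{conj} fail, even under the hypothesis $H>0$. Multiplying by further projective spaces gives such examples in all large dimensions.

\begin{remark}
Qing, Sun and Zhou \cite{qsz} and Chou and Wu \cite{cw} showed that RC-positivity of the tangent bundle does not imply rational connectedness, and the example in \cite{cw} is a K3 surface. Their condition is weaker than $H>0$. Indeed, by \cite{y16} a K3 surface itself carries no Hermitian metric with $H>0$.
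\end{remark}

The projective factor is therefore essential. Our second main result determines, for projective surfaces, exactly when such a factor suffices.

\begin{definition}
A \emph{nonpositively curved pseudo-norm} on a complex manifold $Y$ is an upper semicontinuous function $\sF:T^{1,0}Y\to[0,\infty)$ with $\sF(\lambda v)=|\lambda|\sF(v)$, such that $\log\sF(\gamma')$ is subharmonic or identically $-\infty$ for every holomorphic disc $\gamma$ in $Y$.
\end{definition}

For example, a symmetric differential $\eta$ of degree $m$ gives the pseudo-norm $|\eta(v)|^{1/m}$.

\begin{theorem}\label{crit}
For a smooth projective surface $Y$, the following statements are equivalent.
\begin{itemize}
\item[(1)] For some $N$, the product $Y\times\CP^N$ admits a Hermitian metric with $H>0$.
\item[(2)] Some compact Hermitian manifold with $H>0$ maps holomorphically onto $Y$.
\item[(3)] Every nonpositively curved pseudo-norm on $Y$ vanishes identically.
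\end{itemize}
They hold whenever $Y$ is rationally dominated by a Kummer surface.
\end{theorem}

The core is the implication (3)$\Rightarrow$(1). A Perron argument, in the spirit of Poletsky's disc envelopes \cite{pol}, turns (3) into a non-smooth Finsler metric of positive curvature. We encode this metric in a family of Hermitian metrics on $Y$, whose parameters then become fibre coordinates of a very positive vector bundle. Finally we compactify the bundle, using an oscillating perturbation modelled on Nash's corrugations \cite{nash} and a separation of scales as in \cite{hit,ahz}. The passage from one K3 surface to all of them uses the action of the monodromy group, as in the work of Kamenova, Lu and Verbitsky \cite{klv} on the Kobayashi pseudometric.

Under the hypotheses of Conjecture \ref{conj} as stated, there are also explicit counterexamples of small dimension.

\begin{theorem}\label{quasi}
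\begin{itemize}
\item[(1)] In every dimension $n\geq2$ there is a projective manifold which is not rationally connected and has a Hermitian metric with $H\geq0$ everywhere and $H>0$ on a dense open set. For $n=2$ one can take $\CP(\mO\oplus L)$, with $L$ an ample line bundle on an elliptic curve.
\item[(2)] In every dimension $n\geq3$ there is a non-projective compact K\"ahler manifold satisfying the hypotheses of Conjecture \ref{conj}.
\end{itemize}
\end{theorem}

\begin{remark}
The range in (1) is optimal, since a compact curve with quasi-positive curvature is $\CP^1$. For $H>0$ we do not determine the smallest dimension of a counterexample. It is at least three by \cite{y18}, whereas our $N$ is large and we do not estimate it.
\end{remark}

The paper is organized as follows. Section \ref{pre} collects curvature formulas and facts on K3 surfaces. The equivalences in Theorem \ref{crit} are proved in Section \ref{s3}. Section \ref{s4} treats Kummer surfaces and proves Theorem \ref{k3}. Section \ref{s5} proves Theorem \ref{quasi} and depends only on Section \ref{pre}.

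\section{Preliminaries}\label{pre}

Tangent vectors are of type $(1,0)$, inner products are linear in the first variable, and $\CP(E)$ is the bundle of lines in $E$. We write $g(V)=g(V,\overline V)$, $R_g(V)=R(V,\overline V,V,\overline V)$ and $\Lev\psi(V)=\psi_{i\bar j}V^i\overline{V^j}$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Curvature along discs}
Discs are holomorphic, with coordinate $\tau$. We put $\p=\p/\p\tau$, $\bp=\p/\p\bar\tau$ and $\Delta=\p\bp$; derivatives along a disc are evaluated at $\tau=0$. Consider a Hermitian holomorphic bundle over a disc, with Chern connection $D'+\bp$ and curvature $\Theta=D'\bp-\bp D'$. Every smooth section $s$ satisfies
\begin{equation}\label{boch}
\Delta|s|^2=|D's|^2+|\bp s|^2+2\re\la D'\bp s,s\ra-\la\Theta s,s\ra.
\end{equation}
Let $V$ be tangent to the total space of a Hermitian holomorphic bundle at a point $X\neq0$, with projection $v$ and vertical part $D'X$. Then \eqref{boch} gives
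\begin{equation}\label{levi}
\Lev\log|X|^2(V)=\frac{1}{|X|^2}\Big(\min_{\lambda\in\C}|D'X-\lambda X|^2-\la\Theta(v)X,X\ra\Big),
\end{equation}
where $\Theta(v)=\Theta(v,\bar v)$.

\begin{lemma}\label{basic}
Let $g$ be a Hermitian metric with Chern connection $\nabla$, and let $V\neq0$.
\begin{itemize}
\item[(1)] Every disc with $\gamma'(0)=V$ satisfies $R_g(V)\geq-\Delta g(\gamma')$. There is one for which equality holds and $\p g(\gamma')=0$.
\item[(2)] Multiplying a bundle metric by $e^{-\psi}$ adds $\Lev\psi\cdot\Id$ to its curvature $\Theta$.
\item[(3)] If $\mathfrak k$ is a Hermitian form with $g+\mathfrak k>0$, then
$$R_{g+\mathfrak k}(V)=R_g(V)-(\nabla_{\overline V}\nabla_V\mathfrak k)(V,\overline V)+|(\nabla_V\mathfrak k)(V,\overline{\,\cdot\,})|^2_{g+\mathfrak k}+O\big(|\mathfrak k|_g|\Theta(V)|_g\,g(V)\big).$$
\item[(4)] If $g$ is invariant under a free proper holomorphic $\C^*$-action and $V$ is orthogonal to the orbit, then the quotient metric $\bar g$ satisfies $R_{\bar g}(V)\geq R_g(V)$.
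\item[(5)] On a compact manifold, $H>0$ is an open condition on the metric and the complex structure.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), apply \eqref{boch} to $s=\gamma'$; equality holds when $D'\gamma'(0)=0$. Statements (2) and (3) follow from $R=-\p\bp g+\p g\,g^{-1}\bp g$, in a normal holomorphic frame for $g$. For (4), project the disc given by (1): its speed does not increase, and is unchanged at $0$. Statement (5) follows from compactness of the unit tangent bundle.
\end{proof}

\subsection{K3 surfaces}
We use the local and weak global Torelli theorems and the surjectivity of the period map (see \cite{huy}), together with the following two results. Periods are regarded as oriented positive $2$-planes in $\Lambda_{\R}$, where $\Lambda$ is the K3 lattice.

\begin{lemma}[{\cite{si}, \cite[Theorem 2.5]{ma}}]\label{sandwich}
A K3 surface $S$ of Picard number $20$ is projective and has a Shioda--Inose structure. There are an abelian surface $A$ and a rational map $\mathrm{Km}(A)\dashrightarrow S$ of degree two.
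\end{lemma}

\begin{lemma}[{\cite[Theorem 2.5]{ver}, see also \cite{bl}}]\label{orbit}
Let $P$ be a period. If $P$ contains no nonzero rational vector, its $O(\Lambda)$-orbit is dense. If $P$ contains exactly one rational line, the closure of its orbit contains all periods containing that line.
\end{lemma}

\section{Proof of Theorem \ref{crit}}\label{s3}

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is a maximum principle. We divide (3)$\Rightarrow$(1) into three propositions, which we state first.

\subsection*{Setting.}
Fix a very ample line bundle $L$ on $Y$. Each inner product on $H^0(Y,L)$ induces a metric on $L$ whose curvature is a K\"ahler form; we call these forms \emph{Fubini--Study forms}. Fix one of them, $\w$, and put $|v|^2=\w(v)$. The \emph{acceleration} of a disc $\gamma$ in $Y$ is $D'\gamma'(0)$, computed with $\w$.

A \emph{datum} consists of Fubini--Study forms $\w_j$, constants $\lambda_j,\ep_j>0$ $(1\leq j\leq J)$, and the following objects, depending smoothly on $(y,z)\in Y\times\C^J$: a Hermitian form $h$ on $T_yY$, endomorphisms $P_j$ of $T_yY$, and linear forms $W_j$ on $T_yY$. The associated \emph{standard datum} is
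$$h^0=\sum\lambda_j|z_j|^2\w_j,\qquad P_j^0=\lambda_jz_j\Id,\qquad W_j^0=0.$$
Given $(y,z)$, a unit vector $v$ and a vector $a$, let $\gamma$ have velocity $v$ and acceleration $a$, and put $z(\tau)=z+\tau W(v)$. Define
\begin{gather*}
\mL h=\Delta\big[h_{\gamma(\tau),z(\tau)}(\gamma')\big],\qquad W_j^\flat=\bp\big[(W_j)_{\gamma(\tau),z(\tau)}(\gamma')\big],\\
p_j=\frac{\p h(v)}{\p\bar z_j},\qquad m_j=P_jv-\frac{p_j}{\w_j(v)}v,\qquad D_j=\frac{|p_j|^2}{16}-9\,\w_j(m_j)\w_j(v),
\end{gather*}
and
\begin{equation}\label{I}
\mI=-\mL h+\sum_j\Big(\frac{D_j}{\ep_j}-2\ep_j|W_j^\flat|^2\Big).
\end{equation}
The datum is \emph{positive} if $h>0$, it is standard outside a compact set, and for every $(y,z,v)$ there is $a$ with $|a|\leq C$ and $\mI\geq c(1+|z|^2)$.

\begin{proposition}\label{pA}
Assume statement (3) of Theorem \ref{crit}, and let $r\geq2$. There is a positive datum, indexed by pairs $(j,i)$ with $1\leq i\leq r$, with the following properties. The forms $\w_{j,i}$ and the constants $\lambda_{j,i},\ep_{j,i}$ do not depend on $i$. The maps $P_{j,i},W_{j,i}$ are standard for $i\geq2$. The difference from the standard datum depends only on $y$, $|z|$ and the variables $z_{j,1}$.
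\end{proposition}

We next attach a metric to a datum. For $k\geq1$, let $E_j$ be the bundle $L^k\otimes(H^0(Y,L)^*)^{\otimes k}$, with the metric induced by the inner product defining $\w_j$. Its curvature is $k\w_j\Id$. The $k$-th power of the evaluation map is a holomorphic section $\Phi_j$ of $E_j$ of length one. Put
$$F_j=E_j/\mO\Phi_j\simeq\Phi_j^\perp,\qquad\sigma_j(v)=D'_v\Phi_j\in F_j.$$
Write points of $E_j$ as $X_j=z_j\Phi_j+x_j$, with $x_j\in F_j$. A tangent vector $V$ of $E_j$ is determined by its projection $v$ and by
$$w_j=\p z_j,\qquad u_j=D'x_j\in F_j,$$
computed along any disc tangent to $V$. On the total space of
$$\mE=E_1\oplus\cdots\oplus E_J\oplus F_1^{\oplus r}$$
we define
\begin{equation}\label{metric}
g(V)=h(v)+\sum_j\ep_j\Big(\Big|u_j+\frac{\sigma_j(P_jv)}{4\ep_jk}\Big|^2+|w_j-W_j(v)|^2+\frac52k\,\w_j(v)|x_j|^2+\frac12|\la x_j,\sigma_j(v)\ra|^2\Big).
\end{equation}
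The sum also runs over the last $r$ summands of $\mE$. For these we use $\w_1,\sigma_1,\ep_1$ and set $z_j=w_j=P_j=W_j=0$.

Let $q$ be the form \eqref{metric} of the standard datum. It is positive definite off the zero section, and scalar multiplication by $\lambda$ multiplies it by $|\lambda|^2$. Let $b=\chi(|x|^2)(g-q)$, where $0\leq\chi\leq1$, $\chi=1$ near $[0,1]$ and $\chi=0$ on $[2,\infty)$. For a positive datum, $b$ has compact support and $q+b$ is a metric on $\mE$.

\begin{proposition}\label{pB}
Given a positive datum, there is $\beta\in(0,1)$ such that, for all large $k$:
\begin{itemize}
\item[(a)] $(1+|X|^2)^{-\beta}(q+b)$ has positive holomorphic sectional curvature on $\mE$;
\item[(b)] $R_q(V)+\beta'q(V)\Lev\log|X|^2(V)\geq c\,q(V)|v|^2$ for $X\neq0$ and $0\leq\beta'\leq\beta$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{pC}
Let $(f_1,\dots,f_r):Y\to\R^r$ be a smooth embedding. Let $\mE=\mE_0\otimes\C^r$ be a Hermitian holomorphic bundle over $Y$, with $U(r)$ acting on the second factor. Let $q,b$ be smooth Hermitian forms on the total space such that:
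\begin{itemize}
\item $q$ is $U(r)$-invariant, is positive definite off the zero section, and is multiplied by $|\lambda|^2$ under scalar multiplication by $\lambda$;
\item $b$ has compact support, is $U(r-1)$-invariant, and $q+b>0$.
\end{itemize}
If (a) and (b) above hold for some $\beta\in(0,1)$, then $\CP(\mO^{r}\oplus\mE)$ admits a Hermitian metric with $H>0$.
\end{proposition}

Here $U(r-1)$ is the stabilizer of the first basis vector.

\subsection{Proof of Proposition \ref{pA}}
We first construct the variables $z_{j,1}$, and omit the second index until the end.

\subsection*{Step 1. A Perron argument}
A \emph{spray} is a smooth map assigning to $v\in T_yY\setminus0$ a vector $a(v)\in T_yY$, with $a(\lambda v)=\lambda^2a(v)$. For $\varphi\in C^\infty(\CP(TY))$, put
$$\Lambda_a\varphi(v)=\Delta\big(\varphi([\gamma'])+\log\w(\gamma')\big),$$
where $\gamma$ has velocity $v$ and acceleration $a$. Consider triples $(\varphi,a,\alpha)$ consisting of such a function, a spray, and a smooth $(1,0)$-form on $Y$. Call a triple \emph{good at $[v]$} if $\Lambda_{a(v)}\varphi(v)<0$ and $\alpha(v)\neq0$.

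Let $\mathcal A$ be the set of functions $\phi=\min(0,\varphi_1,\dots,\varphi_l)$, where each $\varphi_i$ belongs to a triple that is good wherever $\varphi_i=\phi$. This set is closed under finite minima. Its infimum $\phi_*\leq0$ is upper semicontinuous.

We claim that $\sF(v)=e^{\phi_*([v])/2}|v|$ is a nonpositively curved pseudo-norm. The mean value inequality is trivial at zeros of $\gamma'$. So it suffices to prove it for a small embedded disc, which we write in local coordinates as $\gamma_0(\tau)=(\tau,0)$, $|\tau|\leq1$.

Let $\psi$ be a harmonic polynomial with $\psi>\phi_*+\log\w(\gamma_0')$ on $|\tau|=1$. By compactness, the same inequality holds with some $\phi\in\mathcal A$ in place of $\phi_*$. Using the tangent lines of the discs $\gamma_\zeta(\tau)=(\tau,\zeta_0+\zeta_1\tau)$, we may take $(\tau,\zeta)$ as coordinates on $\CP(TY)$. On $\{|\tau|\leq1,\ |\zeta|\leq\varrho\}$ put
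$$\varphi=\psi(\tau)+\eta(1-|\tau|^2)+C|\zeta|^2-\log\w(\gamma_\zeta'(\tau)),\qquad\eta>0.$$
Together with the spray of the discs $\gamma_\zeta$ and the form $d\tau$, this is good on the whole set. If $\varrho$ is small and then $C$ is large, we have $\varphi>\phi$ on its boundary. Extend the triple smoothly so that $\varphi>\phi$ outside the set. Then $\min(\phi,\varphi)\in\mathcal A$, so $\phi_*+\log\w(\gamma_0')\leq\psi(0)+\eta$ at $\tau=0$. This proves the claim.

By assumption, $\phi_*\equiv-\infty$. By compactness some element of $\mathcal A$ is negative everywhere. We obtain triples $(\varphi_i,a_i,\alpha_i)$, $1\leq i\leq l$, and $K>0$ such that
\begin{equation}\label{good}
\text{the $i$-th triple is good wherever }\varphi_i\leq\min_j\varphi_j+K.
\end{equation}
Repeating a triple if necessary, assume $l\geq2$.

\subsection*{Step 2. Replacing the minimum by an auxiliary variable}
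We construct a smooth function $U>0$ on $\CP(TY)\times\R^{l-1}$, equal to $\lambda_*|s|^2$ for large $|s|$. We also construct sprays $a(v,s)$ and smooth functions $Q(v,s)\in\C^{l-1}$ with $Q(\lambda v,s)=\lambda Q(v,s)$. They will satisfy
\begin{equation}\label{U}
\Delta\log\Big(U\big([\gamma'],s+2\re(\tau Q)\big)\,\w(\gamma')\Big)<0\quad\text{whenever }d_sU([v],s)=0,
\end{equation}
where $\gamma$ has velocity $v$ and acceleration $a(v,s)$.

Identify $\R^{l-1}$ with $\{s\in\R^l:\sum s_i=1\}$, taking the barycentre as origin. Let $A$ be large, and then let $\eta<1/(8l)$ be small, with $2\eta A<K$. Choose a smooth function $G$ on $\R$ such that:
\begin{itemize}
\item $G'\leq0$ and $G'(\eta)=0$;
\item $G'>-K$ and $G''<0$ on $(\eta,\infty)$, and $G''\leq-A$ on $[2\eta,4\eta]$;
\item $G'(t)\leq-K-2\max_i\sup|\varphi_i|-|t|$ for $t\leq0$.
\end{itemize}
Put $\Psi=\sum s_i\varphi_i+\sum G(s_i)$. At a critical point in $s$, the numbers $\varphi_i+G'(s_i)$ have a common value. This value is at most $\min\varphi_j$. It exceeds $\min\varphi_j-K$, because some $s_i\geq1/l$. Hence all $s_i$ are positive, and by \eqref{good} the $i$-th triple is good whenever $s_i\geq\eta$.

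Let $\theta\geq0$ be smooth and positive exactly on $(2\eta,\infty)$. With $e_i$ the standard basis of $\R^l$, set
$$a=\sum s_ia_i(v),\qquad Q=\mu\sum_{i<j}\theta(s_i)\theta(s_j)\alpha_i(v)(e_i-e_j).$$
For $|v|=1$,
\begin{equation}\label{three}
\Delta\big(\Psi+\log\w(\gamma')\big)=\sum s_i\Lambda_a\varphi_i+2\re\sum Q_i\,\bp\varphi_i+\sum G''(s_i)|Q_i|^2.
\end{equation}
We check that this is negative at critical points.

Suppose first that all but one of the $s_i$ are at most $4\eta$. The first sum in \eqref{three} is then at most $-c+C\eta$. Since $\sum Q_i=0$, the other two are together at most $C|Q|-cA|Q|^2\leq C/A$. These constants are independent of $A,\eta,\mu$, so \eqref{three} is negative for our choice of $A$ and $\eta$.

Now consider the compact set of critical points at which two of the $s_i$ are at least $4\eta$. If $i$ is the least index with $s_i>2\eta$, then $Q_i\neq0$. So $|Q|\geq c\mu$ on this set, and \eqref{three} is negative for large $\mu$.

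The radial derivative of $\Psi$ is positive outside some ball. Take a radial function $f$ that vanishes on this ball, has positive radial derivative outside it, and equals $|s|^2$ far out. Take a cutoff $\chi$ equal to one on a larger ball. For large $\lambda_*$, the function $U=\chi e^\Psi+\lambda_*f$ has the same critical points in $s$ as $\Psi$, and satisfies \eqref{U}.

\subsection*{Step 3. A family of Hermitian metrics}
Embed $(TY,\w)$ smoothly and isometrically in a trivial bundle, and let $\Pi_v$ be the orthogonal projection onto $\C v$. Let $\zeta$ range over Hermitian matrices, with the Frobenius norm. The map $[v]\mapsto(y,\Pi_v)$ is an embedding. So there is a smooth function $\widetilde U(y,\zeta,s)\geq0$, equal to $\lambda_*|s|^2$ outside a compact set, with $\widetilde U(y,\Pi_v,s)=U([v],s)$. Take a cutoff $\chi(\zeta)$ equal to one for $|\zeta|\leq3$, with $|\zeta||d\chi|\leq1$, and put
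$$\mathsf H(v,\zeta,s)=\widetilde U(y,\zeta,s)+B\big(|\zeta|^2-2\chi(\zeta)\la\zeta,\Pi_v\ra+1\big).$$
The function $\w(v)\mathsf H$ is a positive definite Hermitian form in $v$.

For $|\zeta|\leq3$ the last bracket is $|\zeta-\Pi_v|^2$, and for $|\zeta|\geq3$ its gradient has length at least $2$. Hence, for large $B$, the function $\mathsf H$ has a unique critical point $\zeta([v],s)$ in $\zeta$, and it is nondegenerate. The critical value $U_B$ converges to $U$ in $C^2$ as $B\to\infty$, and equals $U$ for large $|s|$. Fix $B$ so large that \eqref{U} holds for $U_B$.

Introduce complex variables $z'$ with $\re z'=(\zeta,s)$ in orthonormal coordinates. For these variables set $\w_j=\w$, and $\lambda_j=B$ or $\lambda_*$ respectively. Let $f\geq0$ be a smooth function on $\R$ that vanishes on $[-1,1]$, has no other critical points, and equals $t^2$ for $|t|\geq2$. Define
$$h'(v)=\w(v)\Big(\mathsf H(v,\re z')+\sum\lambda_jf(\ima z_j)\Big).$$
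Then $h'>0$, and $h'-\sum\lambda_j|z_j|^2\w$ is bounded together with all its derivatives. Let $\mathcal C$ be the compact set of $(y,z',v)$ with $|v|=1$ and $d_{z'}h'(v)=0$.

On $\mathcal C$ take the acceleration $a(v,s)$ and the velocity
$$W(v)=2\Big(\p\big[\zeta([\gamma'],s+2\re(\tau Q))\big],\ Q\Big).$$
Along $z'+\tau W(v)$, the functions $h'(\gamma')$ and $\w(\gamma')U_B$ differ by $O(|\tau|^4)$. Thus $\Delta\log h'(\gamma')<0$. A reparametrization $\tau\mapsto\tau+\lambda\tau^2$ makes $\p h'(\gamma')=0$; it adds a multiple of $v$ to $a$ and does not change $W$. We obtain continuous functions $a$ and $W$ on $\mathcal C$, homogeneous in $v$ of degrees two and one, with
\begin{equation}\label{onC}
-\mL h'\geq4c_0>0\quad\text{on }\mathcal C.
\end{equation}
Extend $a$ to a bounded continuous function of $(y,z',v)$, homogeneous in the same way. We use this acceleration from now on.

The function $W$ need not be linear in $v$, as a datum requires. The next step removes this difficulty.

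\subsection*{Step 4. Variables that determine the direction}
Near a point $y_0$, take coordinates $(y^1,y^2)$ and the forms $dy^1$, $dy^2$, $dy^1+dy^2$, which in this step we call $\alpha_1,\alpha_2,\alpha_3$. Let $e_j\in\ker\alpha_j$ be nonzero constant vector fields, and put
$$A_z=\Id+\sum_{j=1}^3z_j\,e_j\otimes\alpha_j,\qquad z\in\C^3.$$
This endomorphism has trace $2$, so its kernel is at most a line. For every unit vector $v$, the vectors $\alpha_j(v)e_j$ span the tangent space. Hence there is $R_0$, uniform near $y_0$, such that $A_{z^*}v=0$ for some $z^*$ with all $|z_j^*|\leq R_0/2$.

Let $f(z_j)$ be radial, zero for $|z_j|\leq R_0$, with positive radial derivative beyond, and equal to $|z_j|^2$ for $|z_j|\geq2R_0$. Let $\chi(z)$ be a cutoff equal to one near $\{|z|\leq4R_0\}$, and let $\rho\geq0$ be a bump function near $y_0$. Put $\lambda_j=1$, $W_j=0$ and
\begin{align*}
S(v)&=\delta\rho\chi\,|A_zv|^2+\sum f(z_j)\w_j(v),\\
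P_jv&=\delta\rho\chi\,\la A_zv,e_j\ra\alpha_j^\sharp+f_{\bar z}(z_j)v,
\end{align*}
where $\alpha_j^\sharp$ is the $\w_j$-dual of $\alpha_j$. The forms $\w_j$ will be chosen shortly.

For $|z|\leq4R_0$, the derivative $p_j=\p S(v)/\p\bar z_j$ splits as $p_j^{(1)}+p_j^{(2)}$, where
$$p_j^{(1)}=\delta\rho\la A_zv,e_j\ra\overline{\alpha_j(v)},\qquad p_j^{(2)}=f_{\bar z}(z_j)\w_j(v).$$
The number $p_j^{(2)}$ is a nonnegative multiple of $z_j$, and vanishes unless $|z_j|>R_0$. Therefore
$$\re\sum p_j\overline{(z_j-z_j^*)}\geq\delta\rho|A_zv|^2+\frac{R_0}2\sum|p_j^{(2)}|.$$
It follows that $|p^{(2)}|\leq C|p|$, and then
\begin{equation}\label{slater}
c\,\delta\rho|A_zv|\leq|p^{(1)}|\leq C|p|.
\end{equation}
These constants do not depend on $\delta$, $\rho$ or the forms $\w_j$. On the other hand,
$$\w_j(m_j)\w_j(v)=\delta^2\rho^2|\la A_zv,e_j\ra|^2\big(|\alpha_j|^2_{\w_j}\w_j(v)-|\alpha_j(v)|^2\big).$$

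Since $L$ is very ample, there is a basis $s_0,s_1,\dots$ of its sections with the following properties at $y_0$: only $s_0$ is nonzero; $d(s_1/s_0)=\alpha_j$; the form $d(s_2/s_0)=\alpha'$ is independent of $\alpha_j$; and the other sections vanish to second order. Declare $s_0,s_1,\eta s_2,s_3,\dots$ orthonormal. This gives $\w_j=|\alpha_j|^2+\eta^2|\alpha'|^2$ at $y_0$, where the last bracket above becomes $\eta^2|\alpha'(v)|^2$. Take $\eta$ small, and then take the support of $\rho$ small. By \eqref{slater},
$$\sum D_j\geq|p|^2/32\quad\text{for }|z|\leq4R_0.$$
For $|z|\geq4R_0$ and small $\delta$ we have $|p|\geq c|z|$ and $m_j=O(\delta)$, so $\sum D_j\geq c|z|^2$. Thus $\sum D_j\geq0$, and equality forces $|z_j|\leq R_0$ for all $j$ and $\rho A_zv=0$.

Cover $Y$ by finitely many sets $\{\rho>0\}$, and use separate variables for each. Call all these variables $z''$. Let $h''$ be the sum of the forms $S$, and let $D''$ be the sum of their $D_j$. We have shown:
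\begin{itemize}
\item $D''\geq0$, and $D''\geq c|z''|^2$ for $|z''|\geq R''$, for some $R''$;
\item on the compact set $\mathcal Z=\{D''=0\}$, the pair $(y,z'')$ determines $[v]$;
\item $|\mL h''|\leq C\delta$ on $\mathcal Z$.
\end{itemize}
Fix $\delta$ so that $|\mL h''|\leq c_0$ on $\mathcal Z$.

\subsection*{Step 5. The choice of the remaining parameters}
Put $h=h'+h''$. We use a common value $\ep'$ of $\ep_j$ for the variables $z'$, and a common value $\ep''$ for the variables $z''$. Then
$$\mI=\mI'-\mL h''+D''/\ep'',$$
where $\mI'$ is the expression \eqref{I} for $h'$ and the variables $z'$. It remains to choose $W_j$ and $P_j$ for those variables. We take $P_j$ to be scalar.

Choose $C_1$ with $|p_j-\lambda_jz_j|\leq C_1-1$ for all unit $v$. There is $R'$ such that $\sum D_j\geq c|z'|^2$ for $|z'|\geq R'$, for any scalars $P_j$ with $|P_j-\lambda_jz_j|\leq C_1$. Put
$$\mathcal K=\{(y,z',z'',v):|z'|\leq R',\ (y,z'',v)\in\mathcal Z\}.$$
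Modulo the phase of $v$, this compact set embeds in the space of $(y,z)$. So continuous functions of $(y,z,[v])$ on closed subsets of $\mathcal K$ can be uniformly approximated by smooth, compactly supported functions of $(y,z)$. Make the following choices in order.

First, approximate the linear forms $W(v)\la\,\cdot\,,v\ra$ over $\mathcal C$. By \eqref{onC}, this gives smooth, compactly supported $W_j$ with $-\mL h'\geq3c_0$ at the points of $\mathcal K$ over $\mathcal C$. The quantities $W_j^\flat$ are now bounded.

Second, choose $\ep'$ so small that
$$-\mL h'+\sum\Big(\frac{|p_j|^2}{16\ep'}-2\ep'|W_j^\flat|^2\Big)\geq\frac52c_0\quad\text{on }\mathcal K.$$
Require also that $\mI'>\sup_{|z''|\leq R''}|\mL h''|$ for $|z'|\geq R'$, for all scalars $P_j$ as above. This is possible because $|\mL h'|\leq C(1+|z'|^2)$.

Third, choose $P_j$ so that $P_j-\lambda_jz_j$ has compact support and is bounded by $C_1$. Take $P_j$ so close to $p_j$ on $\mathcal K$ that $9\sum\w(m_j)\leq\ep'c_0/2$ there. Then $\mI'-\mL h''\geq c_0$ on $\mathcal K$.

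Fourth, choose $\ep''$ small. Then $\mI>0$ everywhere. For $|z'|\leq R'$ and $|z''|\leq R''$ this follows by compactness, since $D''>0$ off $\mathcal K$. For $|z'|\geq R'$ and $|z''|\leq R''$ it follows from the second choice. For $|z''|\geq R''$ it holds because $\mI'$ is bounded below, $D''\geq c|z''|^2$, and $|\mL h''|\leq C|z''|^2$.

We may also take $\ep',\ep''$ so small that, for the standard datum and our bounded accelerations, each index contributes at least $c|z_j|^2$ to \eqref{I}. Now adjoin $r-1$ further copies of every variable, with the standard datum. Still $\mI>0$, and the difference from the standard datum is bounded with all its derivatives. Multiply this difference by $\chi(|z|/R)$, where $\chi$ is a cutoff equal to one near $[0,1]$. For $|z|\leq R$ nothing changes. For $|z|\geq R$ we have $\mI\geq c|z|^2-C(1+|z|)$, with constants independent of $R$. For large $R$ the resulting datum is positive and has the required form. \qed

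\subsection{Proof of Proposition \ref{pB}}
In this subsection all constants are independent of $k$. Unless stated otherwise, $|v|=1$. Put
$$\tilde w=w-W(v),\qquad\Xi=|u|^2+|\tilde w|^2,\qquad\mG=1+|z|^2+k\Xi+k^2|x|^2.$$
Fix a closed ball, of radius at least one, outside which the datum is standard. Put $Z=|\tilde w|^2+k|x|^2$ if $z$ lies in this ball, and $Z=0$ otherwise. The key estimate is the following.

\begin{lemma}\label{key}
Given $V$ and an acceleration $a$ with $|a|\leq C$, there is a disc in $\mE$ tangent to $V$ along which
\begin{equation}\label{keyineq}
-\Delta g\geq\mI+c\,(k\Xi+k^2|x|^2)-Ck^{-1/2}(\mG+Z^2).
\end{equation}
For the standard datum, the same holds with $Z=0$ everywhere.
\end{lemma}

\begin{proof}
The disc will be a holomorphic section $X(\tau)$ along a disc $\gamma$ with velocity $v$ and acceleration $a$. We write $\equiv$ for equality up to $O(k^{-1/2}(\mG+Z^2))$. We treat one summand at a time and omit its index, except in $\w_j$.

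\smallskip
\noindent\emph{Structure equations.} Since $|\Phi|=1$ and $\bp D'\Phi$ is a multiple of $\Phi$, the map $\sigma:TY\to F$ is holomorphic and $|\sigma(v)|^2=k\w_j(v)$. Along $\gamma$, write $\sigma=\sigma(\gamma')$ and $\ka=|\sigma|^2$. The quotient $F$ has curvature $\Theta=\ka+\sigma\sigma^*$, and
\begin{equation}\label{struct}
\bp z=\la x,\sigma\ra,\qquad\Delta z=\bp w=\la u,\sigma\ra,\qquad\bp u=-\Theta x,\qquad D'X=w\Phi+z\sigma+u.
\end{equation}
Let $\II$ be the second fundamental form of $\sigma(TY)\subset F$. It is orthogonal to $\sigma(TY)$. The Gauss equation gives $|\II|=O(k)$ and $|\II(v,v)|^2=2\ka^2+O(k)$. Hence, at $\tau=0$,
$$\sigma=\sqrt\ka\,e_1,\qquad D'\sigma=\sqrt2\,\ka\,e_2+O(\sqrt k),\qquad\p\ka=O(k),\qquad\Delta\ka=O(k),$$
where $e_1,e_2$ are unit vectors and $e_2\perp\sigma(TY)$. Put
$$\hat u=\sqrt\ka\,u,\qquad\hat x=\ka x,\qquad\hat w=\sqrt\ka\,\tilde w,\qquad u_i=\la\hat u,e_i\ra,\qquad x_i=\la\hat x,e_i\ra\quad(i=1,2).$$
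Thus $\Delta z=u_1=O(\sqrt\mG)$, while $u$, $\tilde w$ and $\bp z$ are $O(\sqrt{\mG/k})$.

By the chain rule, $P\gamma'$, $W(\gamma')$ and their first derivatives are $O(\sqrt\mG)$. Their mixed second derivatives are $O(\sqrt\mG+Z)$. The term $Z$ comes only from second derivatives of $P$ and $W$ in $z$, which vanish where the datum is standard. So $n=\sigma(P\gamma')/(4\ep k)$ satisfies
\begin{equation}\label{nest}
|n|+|\bp n|=O(\sqrt{\mG/k}),\qquad|\la D'n,\sigma\ra|=O(\sqrt\mG),\qquad|D'\bp n|=O(\sqrt\mG+Z).
\end{equation}
The middle estimate uses $\II\perp\sigma$. Moreover, at $\tau=0$,
$$\hat n:=\sqrt\ka\,n=\hat p\,e_1+\nu,\qquad\hat p=\frac p{4\ep},\qquad|\nu|^2=\frac{\w_j(m)\w_j(v)}{16\ep^2}.$$

Put $\tilde u=u+n$. The second derivative of $X$ at $0$ is still free. We choose it so that
$$D'\tilde u=-\tilde w\,\sigma,\qquad\p\tilde w=0\qquad\text{at }\tau=0.$$

\smallskip
\noindent\emph{The four terms of \eqref{metric}.} Let $\hat\Theta=\Theta/\ka=1+e_1e_1^*$. We have $D'(\Theta x)=(\p\ka)x+\la x,\sigma\ra D'\sigma+\Theta u$. So \eqref{boch}, \eqref{struct} and \eqref{nest} give
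\begin{equation}\label{t1}
\begin{split}
-\Delta|\tilde u|^2\equiv{}&-|\hat w|^2+3|\hat u|^2+3|u_1|^2-|\hat x|^2-3|x_1|^2+2\sqrt2\re(x_1\bar u_2)\\
&+4\re\la\hat\Theta\hat u,\hat n\ra+\la\hat\Theta\hat n,\hat n\ra.
\end{split}
\end{equation}
Next, $\bp\tilde w=u_1-W^\flat+O(\sqrt{\mG/k})$ and $\Delta\tilde w=\la D'\tilde u,\sigma\ra+O(\sqrt\mG+Z)$. Hence
\begin{equation}\label{t2}
-\Delta|\tilde w|^2\equiv2|\hat w|^2-|u_1-W^\flat|^2.
\end{equation}
Since $x$ is a holomorphic section of $F$,
\begin{equation}\label{t3}
-\Delta(\ka|x|^2)\equiv|\hat x|^2+|x_1|^2-|\hat u|^2.
\end{equation}
The function $\la x,\sigma\ra$ has $\p$-derivative $u_1$, $\bp$-derivative $\la x,D'\sigma\ra$, and Laplacian $\la u,D'\sigma\ra-2\ka\la x,\sigma\ra$. Therefore
\begin{equation}\label{t4}
-\Delta|\la x,\sigma\ra|^2\equiv4|x_1|^2-|u_1|^2-2|x_2|^2-2\sqrt2\re(x_1\bar u_2).
\end{equation}

Add \eqref{t1}--\eqref{t4} with weights $1,1,\frac52,\frac12$. The terms not involving $\hat n$ are
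$$\tfrac12|\hat u|^2+\tfrac52|u_1|^2+\tfrac32|\hat x|^2+\tfrac32|x_1|^2-|x_2|^2+\sqrt2\re(x_1\bar u_2)+|\hat w|^2-|u_1-W^\flat|^2.$$
Since $\sqrt2|x_1u_2|\leq2|x_1|^2+\frac14|u_2|^2$, this is at least
$$\tfrac14|\hat u|^2+\tfrac12|\hat x|^2+|\hat w|^2-2|W^\flat|^2.$$
The terms involving $\hat n$ are at least
$$8\re(u_1\bar{\hat p})+2|\hat p|^2-8|\hat u||\nu|-4|\hat p||\nu|\geq8\re(u_1\bar{\hat p})+|\hat p|^2-\tfrac18|\hat u|^2-132|\nu|^2.$$
After multiplication by $\ep$, the summand therefore contributes, up to the allowed error, at least
\begin{equation}\label{unit}
2\re(\bar p\,u_1)+\frac D\ep-2\ep|W^\flat|^2+\frac\ep8\big(|\hat u|^2+|\hat x|^2+|\hat w|^2\big).
\end{equation}
For the last $r$ summands of $\mE$, the computation is the same with $n=\tilde w=0$ and without \eqref{t2}.

\smallskip
\noindent\emph{The term $h$.} We have $\p z=W(v)+\tilde w$ and $\bp z=O(\sqrt{\mG/k})$. So the chain rule gives
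$$-\Delta h(\gamma')\equiv-\mL h-2\re\sum_j\bar p_j\,\Delta z_j.$$
Since $\Delta z_j$ is the quantity $u_1$ of the $j$-th summand, the last sum cancels the first terms of \eqref{unit}. This proves \eqref{keyineq}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{pB}]
Put $\mG_0=|z|^2+k(|u|^2+|w|^2)+k^2|x|^2$. The standard datum satisfies $\mI\geq c|z|^2$ for large $z$, hence for all $z$ by homogeneity. For large $k$, Lemma \ref{key} gives $R_q(V)\geq c\mG_0-C$. Scaling $X$ removes the constant:
\begin{equation}\label{Rq}
R_q(V)\geq c\,\mG_0.
\end{equation}
Let $\mathcal S$ be the compact set on which $z$ lies in the fixed ball and $|x|^2\leq2$. We claim that
\begin{equation}\label{Rqb}
R_{q+b}(V)\geq c\,\mG-Ck^{-1/2}\,\Xi^2\,\mathbf 1_{\mathcal S}.
\end{equation}
Off $\mathcal S$ this is \eqref{Rq}. For $|x|\leq1$ it is Lemma \ref{key}.

On the rest of $\mathcal S$, both $\mG$ and $\mG_0$ are comparable to $k^2+k\Xi$. Use the disc that Lemma \ref{key} provides for $q$, and put $T=\sqrt k+|u|+|w|$. The form $b$ is a sum of products of bounded factors with at most one factor $u$ or $w$. By \eqref{struct} and our choice of disc, these products are $O(T)$, and each of the derivatives $\p,\bp$ costs at most a factor $CT$. Thus $|\Delta b|\leq CT^3\leq Ck^{-1/2}(k^2+\Xi^2)$, which proves \eqref{Rqb}.

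Now let $\ell=\Lev\log(1+|X|^2)(V)$. Applying \eqref{levi} to $\mO\oplus\mE$ gives
\begin{equation}\label{l1}
\ell\geq\frac{|D'X|^2}{(1+|X|^2)^2}-Ck|v|^2.
\end{equation}
By \eqref{struct}, the terms $\ka_j|z_j|^2$ cancel in $\Delta|X|^2$, so that
$$\Delta|X|^2\geq-C(\sqrt k|z||u|+k|x|^2),\qquad\big|\p|X|^2\big|\leq C|X|(|w|+|u|+\sqrt k|x|).$$
Hence we also have $\ell\geq-C\mG/(1+|X|^2)$. Now $(q+b)(V)\leq C(1+|z|^2)+C\mG/k$. Applying the second lower bound for $\ell$ to the first term, and \eqref{l1} to the second, we get
$$(q+b)(V)\,\ell\geq-C\mG.$$
On $\mathcal S$, when $\Xi\geq C'k$ with $C'$ large, \eqref{l1} gives the better bound $(q+b)(V)\ell\geq c\,\Xi^2$. When $\Xi\leq C'k$, we have $\Xi^2\leq C'\mG$. So for a small fixed $\beta$ and all large $k$,
$$R_{q+b}(V)+\beta(q+b)(V)\ell>0.$$
If $v=0$, then $R_{q+b}(V)\geq0$ because the fibres are flat, and $\ell>0$ by \eqref{l1}. Lemma \ref{basic}(2) now gives (a).

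The same two estimates for $\ell_0=\Lev\log|X|^2(V)$ read $\ell_0\geq-Ck$ and $\ell_0\geq-C\mG_0/|X|^2$. Since $q(V)\leq C|z|^2+C\mG_0/k$, we have $q(V)\ell_0\geq-C\mG_0$. Together with \eqref{Rq}, this gives (b) after decreasing $\beta$. For $v=0$, both terms on the left of (b) are nonnegative.
\end{proof}

\subsection{Proof of Proposition \ref{pC}}
Constants may now depend on $\mE,q,b$. Let $\Omega$ be the complement of the zero section in $\mO^r\oplus\mE$, with points $(\xi,X)$ and Euler vector field $\mathsf E$. Write tangent vectors as $V=(\dot\xi,V_1)$, with $V_1$ tangent to $\mE$. By Lemma \ref{basic}(4), it suffices to work with $\C^*$-invariant metrics on $\Omega$ and with vectors orthogonal to $\mathsf E$.

Put $\rho=|\xi|^2+|X|^2$ and $t=|X|^2/\rho$. In Steps 1 and 2 we compute on $\{\rho=1\}$. There, \eqref{levi} gives
$$\ell:=\Lev\log\rho(V),\qquad|\ell-\Sigma|\leq C_0t|v|^2,\qquad\Sigma:=\min_\lambda\big(|\dot\xi-\lambda\xi|^2+|D'X-\lambda X|^2\big).$$
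Both $v$ and $\Sigma$ vanish only if $V\in\C\mathsf E$.

\subsection*{Step 1. The unperturbed metric}
For $0<\epsilon\leq1$ and $0\leq\delta\leq1$, define on $\{X\neq0\}$
$$g=g_1\oplus g_2,\qquad g_1=\rho^{\beta-1}(|X|^2+\delta^2|\xi|^2)^{-\beta}q,\qquad g_2=\epsilon\rho^{-1}|d\xi|^2.$$
By \eqref{levi}, $\Lev\log(|X|^2+\delta^2|\xi|^2)\geq t'\Lev\log|X|^2$, where $t'=|X|^2/(|X|^2+\delta^2|\xi|^2)\leq1$. So hypothesis (b) and Lemma \ref{basic}(2) give
\begin{equation}\label{c1}
R_g(V)\geq\big(c|v|^2+(1-\beta)\ell\big)g_1(V)+\ell\,g_2(V).
\end{equation}
Call $V\neq0$ \emph{almost horizontal} if $g(V)\leq4g(V-\lambda\mathsf E)$ for all $\lambda$. For such $V$ there are two cases.

If $\Sigma\geq2C_0t|v|^2$, then $\Sigma>0$ and $\ell\geq\Sigma/2$. Hence $R_g(V)\geq c\,\Sigma\,g(V)>0$.

Suppose $\Sigma<2C_0t|v|^2$. By homogeneity,
$$c\,t|v|^2\leq q(V_1)\leq C(t|v|^2+|D'X|^2).$$
Apply the upper bound to $V-\lambda\mathsf E$, where $\lambda$ realizes $\Sigma$. Since the coefficient of $q$ in $g_1$ is at least one, we get $g(V)\leq Cg_1(V)$. Thus \eqref{c1} gives $R_g(V)\geq(c-Ct)|v|^2g_1(V)$.

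Consequently there is $t_0\in(0,1)$, independent of $\epsilon$ and $\delta$, such that $R_g(V)>0$ for $0<t\leq t_0$.

\subsection*{Step 2. The region $t\geq t_0/2$}
Take $\delta=0$ for the moment. Put $\|V_1\|^2=|v|^2+|D'X|^2$ and $\|V\|^2=\|V_1\|^2+|\dot\xi|^2$. In this region $g(V)$ is comparable to $\|V_1\|^2+\epsilon|\dot\xi|^2$, and $g(\mathsf E)\geq c$. Hence almost horizontal vectors satisfy $\|V\|^2\leq C(|v|^2+\Sigma)$. Let $\chi(t)$ be a cutoff that equals one for $t\geq t_0$ and vanishes near $[0,t_0/2]$. Decreasing $t_0$ beforehand if necessary, the two cases of Step 1 give
\begin{equation}\label{c2}
R_g(V)\geq c\,g(V)\|V\|^2-C\chi^2|v|^4,
\end{equation}
uniformly in $\epsilon$. We remove the negative term by an oscillating perturbation.

Choose a smooth injective bundle map $(\iota_1,\dots,\iota_m):TY\otimes\mE\to\C^m$, and write $\iota_l=\iota_l(v\otimes X)$. Put
$$\nu(\vartheta)=\sum_{l=1}^m\iota_l\,e^{\sqrt{-1}\,l\vartheta}.$$
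Let $K(\vartheta)$ be the $2\pi$-periodic function of mean zero with
$$K''=|\nu'|^2-\sum l^2|\iota_l|^2.$$
Then $\nu$ is linear in $v$, and $K$ is a Hermitian form in $v$. For $\mu,\eta>0$, define the $\C^*$-invariant Hermitian form
$$\mathfrak k(V)=\frac1\rho\sum_{i=1}^r\Big(2\mu\eta\sqrt\epsilon\,\chi\re\big(\nu(f_i/\eta)\overline{\dot\xi_i}\big)+\mu^2\eta^2\chi^2K(f_i/\eta)\Big).$$
We have $|\mathfrak k|\leq C_\mu\eta\,g$. So, for small $\eta$, vectors orthogonal to $\mathsf E$ for $g+\mathfrak k$ are almost horizontal.

We apply Lemma \ref{basic}(3). The Chern connection of $g$ preserves the two summands and is independent of $\epsilon$. In particular, the last term in that lemma is $O_\mu(\eta\,g(V)\|V\|^2)$.

The first part of $\mathfrak k$ contributes to $\nabla_{\overline V}\nabla_V\mathfrak k$ at most
$$C_\mu\eta\sqrt\epsilon\,|\dot\xi|\big(\eta^{-2}\|V_1\|^3+\eta^{-1}\|V_1\|^2\|V\|+\|V_1\|\|V\|^2\big)\leq C_\mu\Big(\frac{\sqrt\epsilon}\eta+\eta\Big)g(V)\|V\|^2.$$
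The second part contributes
$$\mu^2\chi^2\sum_i|\p f_i(v)|^2K''(f_i/\eta)+O_\mu(\eta\,g(V)\|V\|^2).$$
Finally, $g(\p/\p\xi_i)=\epsilon$ and
$$(\nabla_V\mathfrak k)\big(V,\overline{\p/\p\xi_i}\big)=\sqrt\epsilon\,\Big(\mu\chi\,\p f_i(v)\,\nu'(f_i/\eta)+O_\mu(\eta\|V\|\|V_1\|)\Big).$$
So the square term in Lemma \ref{basic}(3) is at least
$$\mu^2\chi^2\sum_i|\p f_i(v)|^2|\nu'(f_i/\eta)|^2-C_\mu\eta\,g(V)\|V\|^2.$$
The oscillating terms cancel by the definition of $K$. Taking $\epsilon=\eta^4$, we obtain
$$R_{g+\mathfrak k}(V)\geq R_g(V)+\mu^2\chi^2\sum_i|\p f_i(v)|^2\sum_ll^2|\iota_l|^2-C_\mu\eta\,g(V)\|V\|^2.$$
The middle term is at least $c\mu^2\chi^2|v|^4$, because $(f_i)$ is an immersion and $|X|^2\geq t_0/2$. Fix $\mu$ large and then $\eta$ small. By \eqref{c2}, the quotient of $g+\mathfrak k$ has $H>0$ on the compact set $\{t\geq t_0/2\}$. This remains true for all small $\delta>0$. From now on $\epsilon$ and $\mathfrak k$ are fixed.

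\subsection*{Step 3. The region near $t=0$}
For $\xi\neq0$, choose $A\in U(r)$ taking the first basis vector to $\xi/|\xi|$. Put
$$\Psi_\xi(X)=\frac{A^{-1}X}{\delta|\xi|},\qquad b_\xi=\delta^2|\xi|^2\,\Psi_\xi^*b.$$
Since $b$ is $U(r-1)$-invariant, $b_\xi$ is well defined and smooth in $\xi$. It is supported in $\{|X|\leq C\delta|\xi|\}$, and $q+b_\xi=\delta^2|\xi|^2\Psi_\xi^*(q+b)$.

Replace $q$ by $q+b_\xi$ in the definition of $g_1$. Then $g+\mathfrak k$ is a smooth $\C^*$-invariant metric on all of $\Omega$. For small $\delta$, it remains only to check the region $|X|\leq C\delta|\xi|$, where $\mathfrak k=0$.

Compute at $|\xi|=1$, using $X/\delta$ as the fibre variable; it ranges over a fixed compact set. Measure $V_1$ in this variable, and put $\varsigma=\delta^{2-2\beta}$. The metrics $g_1/\varsigma$ depend smoothly on $(\xi,\delta)$ up to $\delta=0$. At $\delta=0$ and $|\xi|=1$ they are isometric to the metric in hypothesis (a). Hence the first summand contributes to $R_g(V)$ at least
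$$\varsigma\big(c\|V_1\|^4-C\|V_1\|^2|\dot\xi|^2\big).$$
Orthogonality to $\mathsf E$ gives $|\la\dot\xi,\xi\ra|\leq C\varsigma\|V_1\|$. Also
$$\ell=|\dot\xi|^2-|\la\dot\xi,\xi\ra|^2+O(\delta^2\|V\|^2)\geq\tfrac12|\dot\xi|^2-C\varsigma\|V_1\|^2.$$
The second summand contributes $\ell g_2(V)$. Altogether,
$$R_g(V)\geq c\varsigma\|V_1\|^4-C\varsigma\|V_1\|^2|\dot\xi|^2+c|\dot\xi|^4,$$
which is positive when $\varsigma$ is small. \qed

\subsection{Proof of the equivalences}
We shall use the following observation twice.

\begin{lemma}\label{generic}
If a nonpositively curved pseudo-norm vanishes over the complement of a proper analytic subset of $Y$, then it vanishes identically.
\end{lemma}

\begin{proof}
Every vector is tangent to a disc $\gamma$ not contained in the subset. The function $\log\sF(\gamma')$ is $-\infty$ almost everywhere, hence everywhere.
\end{proof}

\begin{proof}[\bf Proof of the equivalences in Theorem \ref{crit}]
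Assume (2), and let $\pi:(M,g)\to Y$ be the given map. For a pseudo-norm $\sF$ as in (3), the function $\sF(d\pi V)^2/g(V)$ attains its maximum on $\CP(TM)$. Suppose this maximum is positive. Along the disc of Lemma \ref{basic}(1) tangent to a maximizer, $\log g(\gamma')$ is strictly superharmonic near $0$. Then $2\log\sF(d\pi\gamma')-\log g(\gamma')$ is strictly subharmonic and has a maximum at $0$, which is impossible. So $\sF$ vanishes over the regular values of $\pi$, and Lemma \ref{generic} gives (3).

Assume (3), and embed $Y$ smoothly in some $\R^r$. Apply Propositions \ref{pA} and \ref{pB} with this $r$. The resulting bundle has the form
$$\mE=(E_1\oplus\cdots\oplus E_J\oplus F_1)\otimes\C^r.$$
By \eqref{metric} and the form of the datum, $q$ is $U(r)$-invariant and $b$ is $U(r-1)$-invariant. Proposition \ref{pC} gives a metric with $H>0$ on
$$\CP\big((\mO\oplus F_1\oplus E_1\oplus\cdots\oplus E_J)\otimes\C^r\big).$$
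Multiply the class of the extension $0\to\mO\to E_1\to F_1\to0$ by $s\in\C$. This gives a family of bundles equal to $\mO\oplus F_1$ for $s=0$ and isomorphic to $E_1$ for $s\neq0$. By Lemma \ref{basic}(5), the manifold $\CP((E_1\oplus E_1\oplus\cdots\oplus E_J)\otimes\C^r)$ also has a metric with $H>0$. Each $E_j$ is a sum of copies of $L^k$, so this manifold is $Y\times\CP^N$. This proves (1).
\end{proof}

\section{Proof of Theorem \ref{k3}}\label{s4}

We first prove the last assertion of Theorem \ref{crit}. The idea is that an odd curve in an abelian surface descends to the Kummer surface with parameter $\tau^2$, and in that parameter its speed decays.

\begin{proposition}\label{kummer}
Let $A$ be an abelian surface, and let $\pi:A\dashrightarrow Y$ be a dominant rational map to a smooth projective surface, with $\pi(-y)=\pi(y)$. Then every nonpositively curved pseudo-norm $\sF$ on $Y$ vanishes.
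\end{proposition}

\begin{proof}
Write $A=\C^2/\Gamma$ and regard $\pi$ as a map on $\C^2$. Its indeterminacy set $I$ is a finite union of $\Gamma$-orbits. The function $\sF$ is bounded on unit vectors. So the {\L}ojasiewicz inequality gives
\begin{equation}\label{loj}
\log\sF(d\pi_yv)\leq C+C\log^+\frac1{\dist(y,I)}\qquad(|v|\leq2).
\end{equation}

Fix $y\notin I$ and a unit vector $v$, and choose unitary coordinates with $v=(1,0)$. There are points $o\in\Gamma$ with $y-o=(\tau_0,b)$, where $|b|\leq C$ and $|\tau_0|$ is arbitrarily large. The curve
$$\gamma(\tau)=o+\Big(\tau,\ b\Big(\frac{3\tau}{2\tau_0}-\frac{\tau^3}{2\tau_0^3}\Big)\Big)$$
satisfies $\gamma(\tau_0)=y$ and $\gamma'(\tau_0)=v$. It is odd about $o$. Since $Y$ is projective, $\pi\circ\gamma$ extends across $\gamma^{-1}(I)$. Hence $\pi(\gamma(\tau))=f(\tau^2)$ for a holomorphic map $f:\C\to Y$, and
$$\sF(f'(\tau^2))=\frac{\sF(d\pi\,\gamma'(\tau))}{2|\tau|}.$$

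Fix $K\geq2$. If $|\tau_0|$ is large enough, then $|\gamma'|\leq2$ for $|\tau|\leq3K|\tau_0|$. On each unit square in this disc, $\gamma$ comes within distance one of only boundedly many points of $I$. Its distance to each of them is at least the distance between their first coordinates. So $\log^+(1/\dist(\gamma,I))$ has bounded integral over each such square. It follows that its mean is at most $C$ on some circle $|\tau|=\varrho$ with $K|\tau_0|\leq\varrho\leq2K|\tau_0|$. This constant is independent of $K$.

Apply the Poisson inequality to $\log\sF(f')$ on the disc of radius $\varrho^2$, at the point $\tau_0^2$. The Poisson kernel is at most $2$, so \eqref{loj} gives
$$\frac{\sF(d\pi_yv)}{2|\tau_0|}\leq\frac C{2\varrho}.$$
Thus $\sF(d\pi_yv)\leq C/K$ for every $K$. As $\pi$ is dominant, Lemma \ref{generic} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{k3}]
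Choose a marking of $S$. By Lemma \ref{orbit}, the closure of the $O(\Lambda)$-orbit of its period contains a rational plane. Indeed, every positive rational line lies in a positive rational plane, and there is nothing to prove if the period is itself rational.

This plane is the period of a marked K3 surface $S_0$ of Picard number $20$. By Lemma \ref{sandwich}, Proposition \ref{kummer} and Theorem \ref{crit}, some product $S_0\times\CP^N$ has a Hermitian metric with $H>0$. By Lemma \ref{basic}(5), so does $S'\times\CP^N$ for every sufficiently small deformation $S'$ of $S_0$. By the local Torelli theorem, one such $S'$ has its period in the orbit of the period of $S$. The weak global Torelli theorem gives $S'\simeq S$.
\end{proof}

\section{Proof of Theorem \ref{quasi}}\label{s5}

Let $T$ be a compact complex torus, and let $L$ be a Hermitian line bundle on $T$ with translation-invariant curvature $\theta$. Choose a flat K\"ahler form $\w_0$ with $\w_0+3\theta>0$. On $M=\CP(\mO\oplus L)$, define $t([\xi:x])=|x|^2/(|\xi|^2+|x|^2)$. For a tangent vector $V$, let $v$ be its projection to $T$ and let $u$ be its vertical part for the Chern connection. Put
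$$g(V)=\w_0(v)+3t\,\theta(v)+|u|^2_{FS}.$$
This is a Hermitian metric of Calabi type. The K\"ahler metric of the same form has coefficient $-1$ in place of $3$.

\begin{proposition}\label{torus}
This metric satisfies $R_g(V)\geq2|u|^4+2t(1-t)\theta(v)^2$.
\end{proposition}

\begin{proof}
Along the straight line with velocity $v$, the curvature $\Theta=0\oplus\theta(v)$ of $\mO\oplus L$ is parallel. Represent $V$ by a holomorphic section $X(\tau)$ along this line such that, at $\tau=0$,
$$|X|=1,\qquad D'X=u\perp X,\qquad D'D'X=0.$$
With $\psi=X\wedge D'X$, the squared speed of the resulting disc is
$$\w_0(v)+3\frac{\la\Theta X,X\ra}{|X|^2}+\frac{|\psi|^2}{|X|^4}.$$
Put $\theta_X=\la\Theta X,X\ra$, $\theta_u=\la\Theta u,u\ra$ and $\mathcal V=|\Theta X|^2-\theta_X^2=t(1-t)\theta(v)^2$. At $\tau=0$ we have
$$D'\psi=0,\qquad\bp\psi=-X\wedge\Theta X,\qquad D'\bp\psi=-u\wedge\Theta X-X\wedge\Theta u.$$
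By \eqref{boch},
$$\Delta|\psi|^2=\mathcal V+\theta_X|u|^2-3\theta_u,\qquad\Delta|X|^2=|u|^2-\theta_X,\qquad\Delta\la\Theta X,X\ra=\theta_u-|\Theta X|^2.$$
Since $\p|X|^2=0$, it follows that
$$\Delta\frac{|\psi|^2}{|X|^4}=\mathcal V+3\theta_X|u|^2-3\theta_u-2|u|^4,\qquad\Delta\frac{\la\Theta X,X\ra}{|X|^2}=\theta_u-\theta_X|u|^2-\mathcal V.$$
The Laplacian of the squared speed is therefore $-2\mathcal V-2|u|^4$. Lemma \ref{basic}(1) finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{quasi}]
For (1), take $T$ to be an elliptic curve and $L$ ample. Then $H\geq0$ on $M$, and $H>0$ on $\{0<t<1\}$. The surface $M$ is projective. It is not rationally connected, since it maps onto $T$.

For (2), start with a product of two elliptic curves and the difference of the two fibre classes. Deform the torus so that this class stays of type $(1,1)$. For a very general such deformation $T$, the N\'eron--Severi group has rank one and contains this class, which has negative square. So $T$ is not projective, and it carries a line bundle $L$ with nondegenerate $\theta$. The threefold $M$ is then K\"ahler and non-projective, with $H\geq0$.

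Let $V$ be truly flat at a point with $t=0$. Proposition \ref{torus} gives $u=0$. Along $\{t=0\}$, the tangent bundle of $M$ is the holomorphic orthogonal sum of the tangent bundle of $T$ and $L$. Hence $R(V,\overline{v'},e,\bar e)=\theta(v,\overline{v'})$ for a unit vertical vector $e$ and any $v'$ tangent to $T$. As $\theta$ is nondegenerate, $V=0$.

In both cases, taking the product with a projective space and its Fubini--Study metric gives the higher dimensions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahz} A. Alvarez, G. Heier and F. Zheng, \emph{On projectivized vector bundles and positive holomorphic sectional curvature}, arXiv:1606.08347.

\bibitem{bl} B. Bakker and C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, arXiv:1612.07894.

\bibitem{cw} Y.-C. Chou and K.-R. Wu, \emph{RC-positivity of complex surfaces}, arXiv:2609.33656.

\bibitem{hw} G. Heier and B. Wong, \emph{On projective K\"ahler manifolds of partially positive curvature and rational connectedness}, Doc. Math. 25 (2020).

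\bibitem{hit} N. Hitchin, \emph{On the curvature of rational surfaces}, Proc. Sympos. Pure Math. 27, Part 2, Amer. Math. Soc., 1975.

\bibitem{huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{klv} L. Kamenova, S. Lu and M. Verbitsky, \emph{Kobayashi pseudometric on hyperk\"ahler manifolds}, J. Lond. Math. Soc. 90 (2014).

\bibitem{lr} W. Lin and Y. Ren, \emph{Torsion algebras of Hermitian manifolds and rigidity}, arXiv:2608.29916.

\bibitem{ma} S. Ma, \emph{On K3 surfaces which dominate Kummer surfaces}, Proc. Amer. Math. Soc. 141 (2013); arXiv:0905.4107.

\bibitem{m22} S. Matsumura, \emph{On projective manifolds with semi-positive holomorphic sectional curvature}, Amer. J. Math. 144 (2022).

\bibitem{mopen} S. Matsumura, \emph{Open problems on structure of positively curved projective varieties}, arXiv:2211.09153.

\bibitem{m25} S. Matsumura, \emph{Fundamental groups of compact K\"ahler manifolds with semi-positive holomorphic sectional curvature}, arXiv:2502.00367.

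\bibitem{nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).

\bibitem{pol} E. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1, Amer. Math. Soc., 1991.

\bibitem{qsz} C. Qing, H. Sun and X. Zhou, \emph{Uniform RC-positivity of tangent bundles}, arXiv:2609.27556.

\bibitem{si} T. Shioda and H. Inose, \emph{On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.

\bibitem{tang} K. Tang, \emph{Hermitian manifolds with nonpositive holomorphic sectional curvature}, arXiv:2607.23246.

\bibitem{ver} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds: an erratum}, arXiv:1708.05802.

\bibitem{wan} X. Wan, \emph{Positivity of the canonical bundle and Hermitian metrics with quasi-negative holomorphic sectional curvature}, arXiv:2610.08111.

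\bibitem{y16} X. Yang, \emph{Hermitian manifolds with semi-positive holomorphic sectional curvature}, Math. Res. Lett. 23 (2016).

\bibitem{y18} X. Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. 6 (2018).

\bibitem{y20} X. Yang, \emph{RC-positive metrics on rationally connected manifolds}, Forum Math. Sigma 8 (2020); arXiv:1807.03510.

\bibitem{yau} S.-T. Yau, \emph{Problem section}, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton University Press, 1982.

\bibitem{zz} S. Zhang and X. Zhang, \emph{On the structure of compact K\"ahler manifolds with nonnegative holomorphic sectional curvature}, arXiv:2311.18779.

\end{thebibliography}

\end{document}
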